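# Representations of the half-signature bordism bicategory via surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim classified the linear representations of the half-signature bordism bicategory by finite direct sums of modular tensor categories with equal anomalies. We give a short proof which uses neither a presentation of the bicategory nor any earlier classification theorem. Embeddings of handlebodies define 2-morphisms, and these exhibit the category of the circle as modular. The Lickorish–Wallace theorem then shows that this category determines the representation.

## 1. Introduction

A once-extended 3-dimensional TQFT assigns linear categories to closed 1-manifolds, functors to surfaces, and natural transformations to 3-manifolds with corners. The classification problem asks which categories can be assigned to the circle, and how much of the theory they remember. For the signature bordism bicategory $\mathbf{Bord}^{\mathrm{sig}}_{1,2,3}$, the answer of Bartlett, Douglas, Schommer-Pries and Vicary [BDSV15] involves modular tensor categories and a square root of the anomaly. Lim [Lim26a] removed the square root by passing to the subbicategory $\mathbf{Bord}^{\mathrm{sig}/2}_{1,2,3}$ of *even* 2-morphisms.

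In this paper we give a direct proof of Lim's classification. We begin with a description of evenness which makes its compatibility with gluing evident.

**Theorem A** (Theorem 2.2). *A 2-morphism of $\mathbf{Bord}^{\mathrm{sig}}_{1,2,3}$ is even if and only if its bounding 4-manifold has even Euler characteristic relative to the outgoing filling. The even 2-morphisms form a symmetric monoidal subextension of index 2.*

For a representation $Z$, let $a(Z)\in k^\times$ be its value on the empty bordism of signature 2.

**Theorem B** (Theorem 7.1). *The assignment $Z\mapsto (Z(S^1),a(Z))$ is a bijection from equivalence classes of symmetric monoidal functors $\mathbf{Bord}^{\mathrm{sig}/2}_{1,2,3}\to 2\mathbf{Vect}_k$ to equivalence classes of pairs $(\mathcal C,a)$, where $a\in k^\times$ and $\mathcal C$ is a finite direct sum of modular tensor categories, each of anomaly $a$.*

This is [Lim26a, Theorem C]. The scalar $a$ is determined by $\mathcal C$ unless the direct sum is empty. The argument also gives the componentwise version [Lim26a, Theorem E].

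**Theorem C** (Theorem 7.2). *Representations of $\mathbf{Bord}^{\mathrm{csig}/2}_{1,2,3}$ correspond, up to equivalence, to arbitrary finite direct sums of modular tensor categories.*

### 1.1. Earlier approaches to the classification

Two proofs of Theorem B precede ours. The first [Lim26a] derives a presentation of $\mathbf{Bord}^{\mathrm{sig}/2}_{1,2,3}$ from a Cerf-theoretic presentation of the oriented bicategory, whose proof it cites as forthcoming. It then adapts the algebraic analysis of [BDSV14, BDSV15]. The second [Lim26b] avoids proving that the relations are complete. It shows that the generators suffice, constructs the extended Reshetikhin–Turaev theory explicitly, and compares this with the same algebraic analysis.

We follow [Lim26b] in separating existence from uniqueness, but dispense with the presentation and its algebraic analysis. We neither use nor prove the presentation theorem of [Lim26a]. The complement of one handlebody inside another is a 2-morphism, so the structure of $Z(S^1)$ can be read off from isotopies. Complements of links are of this form, and the complement of the Hopf link is $T^2\times I$. This one bordism gives the invertibility of the $S$-matrix, the anomaly and the value of Dehn filling. Surgery and duality then reach all other bordisms. The substantial inputs are two classical results: the Lickorish–Wallace theorem and the invariance of the Reshetikhin–Turaev surgery formula.

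Several ingredients are borrowed. The semisimplicity argument goes back to Tillmann [Til98]. The adjunctions of §3.2, their use in proving rigidity, and the drawing of string diagrams inside handlebodies come from [BDSV15]. Generating cobordisms by tangle complements and surgery appears in work of Kerler [Ker01] and Habiro [Hab06]. Step 3 of §5 is related to Haïoun's theorem that an extension to non-invertible bordisms is determined by the 0-handle [Haï24]. Section 6 is a short semisimple version of De Renzi's extension [DeR17, DeR21] of the universal construction of [BHMV95]. Even cobordisms are due to Gilmer [Gil04], and congruence (2.1) is classical.

### 1.2. Overview of this paper

Theorem A is proved in §2. In §3 we develop the calculus of embeddings, and in §4 we use it to show that $Z(S^1)$ is modular. Uniqueness and existence occupy §5 and §6, and §7 assembles the classification.

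### 1.3. Notations and conventions

The field $k$ is algebraically closed, of any characteristic. A *representation* is a symmetric monoidal functor to the bicategory $2\mathbf{Vect}_k$ of Cauchy-complete linear categories. We suppress coherence isomorphisms and write $\star$ for horizontal composition. Manifolds are compact and oriented.

A *modular tensor category* is a finite semisimple ribbon category with simple unit and invertible $S$-matrix. Any finite semisimple ribbon category $\mathcal C$ is linear over $R=\operatorname{End}(\mathbb 1)$. The primitive idempotents $1_j$ of $R$ split $\mathcal C$ into ribbon categories with simple unit. For simple objects $X_i$, we write $\theta_i\in k^\times$ for the twists. We regard the nonzero dimensions $d_i$, the traces $S_{il}$ of the double braidings, and the Gauss sums $p_\pm=\sum_i\theta_i^{\pm1}d_i^2$ as elements of $R$. The *anomalies* of the summands are the coordinates of $p_+/p_-$.

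## 2. The half-signature bordism bicategory

We recall the definition of $\mathbf{Bord}^{\mathrm{sig}}_{1,2,3}$.

- An object is a closed 1-manifold $S$ with a surface $D_S$ bounding it.
- A 1-morphism is a bordism $\Sigma$ with a 3-manifold $H$, its *filling*, whose boundary is $\Sigma$ capped off by the surfaces $D_S$.
- A 2-morphism is a bordism with corners $M$ with a 4-manifold $W$ bounding $\overline M$. Here $\overline M$ is $M$ capped off by $H_{\rm in}$, $-H_{\rm out}$ and the products $D_S\times I$. Only the diffeomorphism class of $M$ relative to its boundary and the *weight* $n=\sigma(W)$ are remembered.

Vertical composition glues the 4-manifolds along a filling, and horizontal composition glues them along $D_S\times I$. Following [Lim26a], we call $(M,n)$ *even* if
$$n\equiv b_0(\overline M)+b_1(\overline M)+b_0(\partial H_{\rm out})+\tfrac12b_1(\partial H_{\rm out})\pmod 2 .$$

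**Lemma 2.1.** *Every 4-manifold $W$ satisfies*
$$\sigma(W)+\chi(W)\equiv b_0(\partial W)+b_1(\partial W)\pmod 2.\tag{2.1}$$

*Proof.* Use real coefficients, and let $V$ be the image of $H_2(W)\to H_2(W,\partial W)$. The intersection form is non-degenerate on $V$, so $\sigma(W)\equiv\dim V$. Add up the dimensions in the exact sequence
$$0\to H_4W\to H_4(W,\partial W)\to H_3\partial W\to H_3W\to H_3(W,\partial W)\to H_2\partial W\to H_2W\to V\to0$$
and apply Poincaré–Lefschetz duality. ∎

**Theorem 2.2.** *A 2-morphism is even if and only if $\chi(W)-\chi(H_{\rm out})$ is even. The even 2-morphisms form a symmetric monoidal subextension of index 2.*

*Proof.* The first claim follows from (2.1) and $\chi(H_{\rm out})=\frac12\chi(\partial H_{\rm out})$. By inclusion–exclusion, $\chi(W)-\chi(H_{\rm out})$ is additive under both compositions and under disjoint union. It vanishes on the coherence 2-morphisms, for which $W=H\times I$. For fixed $M$, exactly every second weight is even. ∎

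Write $\mathbf B$ for this subbicategory. Every even lift of a mapping cylinder is invertible. After replacing $\mathbf B$ by an equivalent subbicategory, we may therefore assume that each $D_S$ is a union of discs and each filling is a union of handlebodies. Any representation satisfies $Z(M,n+2)=a(Z)\,Z(M,n)$.

## 3. Embeddings of handlebodies

This section contains the topology needed for uniqueness. We describe surfaces by words, and bordisms by embeddings and surgery.

### 3.1. Words

Let $\mathbf F$ be the free symmetric monoidal bicategory on one object, whose tensor powers we denote $0,1,2,\dots$, and four 1-morphisms
$$u\colon0\to1,\qquad m\colon2\to1,\qquad\Delta\colon1\to2,\qquad c\colon1\to0 .$$
We realise these in $\mathbf B$ as the cup, pants, copants and cap, each filled with a ball. We call the 1-morphisms of $\mathbf F$ *words* and its 2-morphisms *structural*. A word $0\to0$ is *closed*.

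A word $w$ has a directed graph with one vertex for each letter. Its filling $H_w$ is the thickening of the corresponding ribbon graph, and has an *end disc* for each input and output. We use three formal facts.

- **(F1)** Let $\mathbf B'$ have the objects and 1-morphisms of $\mathbf F$ and the 2-morphisms of $\mathbf B$. By the classification of surfaces, $\mathbf B'\to\mathbf B$ is essentially surjective on objects and 1-morphisms. It is therefore an equivalence [SP09, Theorem 2.25].
- **(F2)** A symmetric monoidal transformation between representations of $\mathbf F$ may be prescribed freely on the generating object and the four letters [SP09, Theorem 2.78].
- **(F3)** An isomorphism between the graphs of two words which respects the letters, the ends and the order of the edges at each vertex is induced by a structural isomorphism [JS91, Chapter 2].

We name the two bends, the zigzag, the torus and the sphere:
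$$b_+=\Delta u,\qquad b_-=cm,\qquad z=(b_-\sqcup\mathrm{id})(\mathrm{id}\sqcup b_+),\qquad T=b_-b_+,\qquad S^2=cu .$$

### 3.2. Embeddings as 2-morphisms

**Construction 3.1.** Let $w,w'$ be words with the same source and target. An *embedding* $e\colon w\to w'$ is an orientation-preserving embedding $H_w\to H_{w'}$ which is the identity on the end discs. Shrink $H_w$ slightly away from the surface of $w$. The complement of its image is then a bordism with corners $M$ from $w$ to $w'$, and $\overline M$ bounds $H_{w'}\times I$. This defines a 2-morphism of weight 0, which is even by Theorem 2.2. We also denote it by $e$.

By isotopy extension, this 2-morphism depends only on the isotopy class of $e$. The construction respects both compositions and disjoint union: the complements glue correctly, and the glued 4-manifolds retract onto graphs, so have signature 0. Diffeomorphisms give invertible 2-morphisms.

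Draw words with their inputs at the top. Call an embedding *planar* if it thickens an embedding of ribbon surfaces drawn in the plane. We have planar diffeomorphisms $\alpha,\lambda,\rho$ expressing that $m$ is associative with unit $u$. We also have four planar embeddings:

- $\eta\colon\mathrm{id}_2\to\Delta m$ includes two parallel strips in an X-shaped region;
- $\epsilon\colon m\Delta\to\mathrm{id}_1$ includes a strip with a hole in the whole strip;
- $\nu\colon\mathrm{id}_0\to cu$ includes the empty set in a disc;
- $\mu\colon uc\to\mathrm{id}_1$ includes the two ends of a strip in the strip.

**Lemma 3.2.** *The 2-morphisms $\alpha,\lambda,\rho$ satisfy the pentagon and triangle identities. The pairs $(\eta,\epsilon)$ and $(\nu,\mu)$ exhibit adjunctions $m\dashv\Delta$ and $u\dashv c$. The mate $(\mathrm{id}\sqcup m)(\Delta\sqcup\mathrm{id})\Rightarrow\Delta m$ of the associator is invertible, and $z\cong\mathrm{id}_1$.*

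*Proof.* Each claim concerns planar embeddings between words whose graphs are trees. The ribbon surface of such a word is a disc with marked boundary arcs. An embedding of one such disc in another which is the identity on the arcs is unique up to isotopy, and is isotopic to a diffeomorphism. ∎

### 3.3. Tangles

Let $P_r\colon r\to1$ be an iterated product, with $P_0=u$ and $P_1=\mathrm{id}$. A *tangle* of shape $w\colon r\to s$ is an embedding of $H_w$ in $D^2\times I$, with the input discs in a row on the top face and the output discs in a row on the bottom face. Viewing the cylinder as $H_{P_r}$ and attaching $H_{P_s}$ underneath, we obtain an embedding
$$e\colon P_s\,w\to P_r .$$
Stacking $e$ on top of $e'$ gives $e\circ(e'\star w)$. Placing them side by side gives $m\star(e\sqcup e')$, up to associators and unitors.

The *elementary* tangles are the upright vertices, the crossings and the full twists. The vertices $u$ and $m$ give identities, while $\Delta$ and $c$ give $\epsilon$ and $\mu$. The positive crossing and twist define invertible 2-morphisms $\beta$ and $\theta$, and the negative ones give their inverses. The hexagon and balancing axioms hold because they are isotopies of framed braids. A tangle is *layered* if it is built from elementary tangles and vertical strands by stacking and juxtaposition.

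**Lemma 3.3.** *Let $w$ be closed. Every embedding $e\colon w\to S^2$, that is, of $H_w$ in a ball, is obtained from $\alpha,\lambda,\rho,\beta,\theta,\epsilon,\mu,\nu$ and structural 2-morphisms by compositions, disjoint unions and inverses.*

*Proof.* The assertion holds for layered tangles by the above. A closed tangle $e_0\colon uw\to u$ gives the embedding $(c\star e_0)\circ(\nu\star w)$ in the ball. So it suffices to reduce to the layered case.

Up to isotopy, $e$ is determined by the embedded ribbon graph. Put this in general position, so that it is built from elementary tangles and from minima and maxima of bands [Tur94, §I.3]. By inserting crossings and twists, arrange that each extremum is traversed from left to right. Every band leaves one vertex downwards and enters another from above, so its extrema occur in pairs, each a minimum followed by a maximum.

Regard each minimum as a copy of $b_-$ and each maximum as a copy of $b_+$. This gives a layered embedding of a word $w'$, whose graph is that of $w$ with copies of $z$ inserted in the edges. It differs from $e$ by the isomorphism $w'\to w$ which straightens these zigzags. By (F3), that isomorphism is composed of structural ones and copies of the planar isomorphism $z\to\mathrm{id}_1$. The latter is itself a layered tangle. ∎

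### 3.4. Surgery

A framed link with $r$ components in a ball is an embedding $T^{\sqcup r}\to S^2$. Let $U_q$ be the $q$-framed unknot, and let $L_q$ be the Hopf link with framings $(q,0)$.

Let $\nu^\dagger\colon S^2\Rightarrow\emptyset$ be the ball, and let $\Omega\colon\emptyset\Rightarrow T$ be the solid torus in which the longitude of $H_T$ bounds. Both close up to $S^3$, and both are even with weight $-1$, which we give them.

Precomposing a link with $\Omega$ on a component $K$ performs surgery along $K$. The 4-ball bounding $\overline\Omega$ is glued on as a 2-handle along $K$, so the resulting weight is the sign of the framing of $K$, minus 1. Blowing down a $\pm1$-framed unknot therefore gives
$$L_1\circ(\Omega\sqcup\mathrm{id}_T)=U_{-1},\qquad U_{-1}\circ\Omega=(\nu,-2).\tag{3.1}$$

**Lemma 3.4.** *Let $w$ be closed. Up to weight, every connected bordism $M\colon w\Rightarrow\emptyset$ has the form $\nu^\dagger\circ e\circ(\mathrm{id}_w\sqcup\Omega^{\sqcup r})$ for an embedding $e\colon w\sqcup T^{\sqcup r}\to S^2$.*

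*Proof.* By the Lickorish–Wallace theorem [Lic62, Wal60], the closed connected manifold $M\cup H_w$ is obtained by surgery on a framed link in $S^3$. Since $H_w$ is a neighbourhood of a graph, we may isotope it off the surgery tori and off a small ball. ∎

## 4. The category of the circle

Fix a representation $Z$, and put $\mathcal C=Z(S^1)$. By §3, the functors $Z(m)$ and $Z(u)$ make $\mathcal C$ a balanced braided monoidal category. We show that it has the form required in Theorem B.

**Lemma 4.1.** *The category $\mathcal C$ is finite semisimple.*

*Proof.* The object $Z(b_+)\in\mathcal C\boxtimes\mathcal C$ is a retract of some $G'\boxtimes G$. Since $z\cong\mathrm{id}$, the identity functor is a retract of $X\mapsto E(X)\otimes G$, where $E(X)=Z(b_-)(X\boxtimes G')$ is a finite-dimensional vector space. Hence $E$ is faithful and $\Lambda=\operatorname{End}(G)$ is finite-dimensional. Moreover, $G$ generates $\mathcal C$ under sums and retracts, so $\mathcal C$ is the category of finitely generated projective $\Lambda$-modules.

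As a bimodule, $\Lambda$ is a retract of $E(G)\otimes_k\Lambda$. Every right module $V$ is thus a retract of the free module $(V\otimes_\Lambda E(G))\otimes_k\Lambda$. So $\Lambda$ is semisimple. ∎

**Lemma 4.2.** *The category $\mathcal C$ is ribbon.*

*Proof.* Since $m\dashv\Delta$, the functor $X\otimes-$ has the right adjoint
$$[X,V]=(\operatorname{Hom}(X,-)\boxtimes\mathrm{id})\,Z(\Delta)(V).$$
Applying $\operatorname{Hom}(X,-)\boxtimes\mathrm{id}$ to the invertible mate of Lemma 3.2 shows that the canonical map $[X,V]\otimes Y\to[X,V\otimes Y]$ is invertible. In particular $[X,\mathbb 1]\otimes X\cong[X,X]$, which is the usual criterion for $X$ to have a dual. Being braided, $\mathcal C$ is rigid.

Since $u\dashv c$, we have $Z(c)=\operatorname{Hom}(\mathbb 1,-)$. The filling of $b_-$ is a tube, and twisting either end gives isotopic diffeomorphisms. Thus $\theta_X\otimes\mathrm{id}$ and $\mathrm{id}\otimes\theta_Y$ agree on $\operatorname{Hom}(\mathbb 1,X\otimes Y)$. Applied to the coevaluation, this says that $\theta_{X^*}=\theta_X^*$. ∎

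The adjunctions now give $Z(S^2)=R$ and $Z(\nu)=1$. They also identify $Z(b_+)$ with $\bigoplus_iX_i^*\boxtimes X_i$, on which $\epsilon$ is the sum of the evaluations. Hence
$$Z(T)=\bigoplus_i\operatorname{Hom}(\mathbb 1,X_i^*\otimes X_i)$$
has a basis of coevaluations $v_i$.

Read the standard diagrams of $U_q$ and $L_q$ from bottom to top. By §3.3, a minimum inserts the given vector $v_i$, a maximum applies the evaluation, and crossings and twists apply $\beta$ and $\theta$. Therefore
$$Z(U_q)(v_i)=\theta_i^q\,d_i,\qquad Z(L_q)(v_i\otimes v_l)=\theta_i^q\,S_{il^*}.\tag{4.1}$$
Similarly, the embedding $\mathrm{mult}\colon S^2\sqcup S^2\to S^2$ of two balls in one induces the multiplication of $R$. Put $t=Z(\nu^\dagger)\colon R\to k$.

**Proposition 4.3.** *Each summand of $\mathcal C$ is modular, with anomaly $a(Z)$.*

*Proof.* The bordism underlying $\nu^\dagger\circ L_0$ is $T^2\times I$. It admits a copairing whose zigzag composites are lifts of the identity, hence invertible. So it induces a non-degenerate form on $Z(T)$. By (4.1), this form has one block $t(1_j)(S_{il^*})$ for each summand. Thus every $t(1_j)$ is nonzero and every $S$-matrix is invertible.

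Write $Z(\Omega)=\sum_if_iv_i$ with $f_i\in k$. The first identity in (3.1) gives
$$\sum_if_i\theta_iS_{il^*}=\theta_l^{-1}d_l\quad\text{for all }l .$$
On the other hand, let $N_{il}^h$ be the fusion coefficients. The trace of the balancing axiom gives $\theta_i\theta_lS_{il}=\sum_hN_{il}^h\theta_hd_h$, and $\sum_iN_{il}^hd_i=d_ld_h$. Hence
$$\sum_id_i\theta_iS_{il^*}=p_+\theta_l^{-1}d_l .$$
Since the $S$-matrices are invertible, $p_+f_i=d_i$ in the summand containing $X_i$. In particular, $p_+$ is invertible. The second identity in (3.1) now reads
$$a(Z)^{-1}=\sum_if_i\theta_i^{-1}d_i=p_-/p_+\quad\text{in }R.\qquad∎$$

## 5. Uniqueness

We now show that a ribbon equivalence of circle categories extends to the whole representation.

**Proposition 5.1.** *Let $Z,Z'$ be representations with $a(Z)=a(Z')$, and let $\Phi\colon Z(S^1)\to Z'(S^1)$ be a ribbon equivalence. Then $Z\simeq Z'$.*

*Proof.* We write $\Phi$ also for its tensor powers. The monoidal structure of $\Phi$ gives isomorphisms $\varphi_w\colon\Phi Z(w)\cong Z'(w)\Phi$ for $w=m,u$. By uniqueness of adjoints, there are isomorphisms $\varphi_\Delta,\varphi_c$ compatible with the units and counits of Lemma 3.2. By (F2), these extend to an equivalence $\varphi$ between the restrictions of $Z$ and $Z'$ to $\mathbf F$.

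For a 2-morphism $M\colon w\Rightarrow w'$ of $\mathbf B'$, put
$$\delta(M)=\varphi_{w'}\circ\Phi Z(M)-Z'(M)\Phi\circ\varphi_w ,$$
and call $M$ *natural* if $\delta(M)=0$. By (F1), it suffices to show that every $M$ is natural. Natural 2-morphisms include the structural ones, and are closed under compositions, disjoint unions and inverses. Since $a(Z)=a(Z')$, naturality does not depend on the weight.

*Step 1: embeddings in a ball.* The 2-morphisms $\alpha,\lambda,\rho,\beta,\theta$ are natural because $\Phi$ is ribbon, and $\epsilon,\mu,\nu$ are natural by construction. By Lemma 3.3, so is every embedding $w\to S^2$.

*Step 2: the solid torus.* Use $\varphi$ to identify the vector spaces which $Z$ and $Z'$ assign to closed words. By Step 1, $Z$ and $Z'$ agree on $L_1$ and $U_{-1}$. So (3.1) gives
$$Z(L_1)\big((Z(\Omega)-Z'(\Omega))\otimes-\big)=0 .$$
By (4.1) and Proposition 4.3, this forces $Z(\Omega)=Z'(\Omega)$. Thus $\Omega$ is natural.

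*Step 3: the ball.* By Step 1, $Z$ and $Z'$ define the same algebra structure on $R$. The pairing $\nu^\dagger\circ\mathrm{mult}$ has underlying bordism $S^2\times I$, so it has a copairing $\gamma$ in $\mathbf B$. Then
$$Z(\gamma)=\sum_jt(1_j)^{-1}\,1_j\otimes1_j,\qquad Z(\mathrm{mult}\circ\gamma)=\sum_jt(1_j)^{-1}\,1_j ,$$
and likewise for $Z'$. Both $\mathrm{mult}\circ\gamma$ and $U_0\circ\Omega$ are $S^1\times S^2$ with a ball removed. The latter is natural, hence so is the former. Therefore $t=t'$, and $\nu^\dagger$ is natural.

*Step 4: bordisms to the empty surface.* By Steps 1–3 and Lemma 3.4, every connected bordism $w\Rightarrow\emptyset$ is natural. By (F3) and disjoint union, the same holds for disconnected ones.

*Step 5: all bordisms.* Let $M\colon w\Rightarrow w'$ with $w,w'\colon r\to s$. Bend the inputs into outputs by precomposing $M\sqcup\mathrm{id}_r$ with $r$ copies of $b_+$. Up to isomorphisms, this replaces $\delta(M)$ by the component of $\delta(M)\boxtimes\mathrm{id}$ at $Z(b_+)^{\boxtimes r}$. Every simple object occurs in $Z(b_+)=\bigoplus X_i^*\boxtimes X_i$, so this component vanishes only if $\delta(M)$ does. We may therefore assume that $r=0$.

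Let $v\colon s\to0$ be a word for the mirror image of the surface of $w'$. The product of that surface with $I$ gives 2-morphisms $\pi\colon vw'\Rightarrow\emptyset$ and $\iota\colon\mathrm{id}_s\Rightarrow w'v$. The composite $(w'\star\pi)\circ(\iota\star w')$ is a lift of the identity, hence invertible. Consequently the map $f\mapsto Z'(\pi)\circ Z'(v)(f)$ is injective on morphisms with target $Z'(w')$.

Since $\pi$ is natural by Step 4, this map sends $\delta(M)$ to $\delta(\pi\circ(v\star M))$, up to the isomorphism $\varphi_v$. The latter vanishes, again by Step 4. Thus $\delta(M)=0$. ∎

## 6. Existence

Let $\mathcal C$ be a finite direct sum of modular tensor categories, each of anomaly $a$. We build a representation from the Reshetikhin–Turaev invariant of closed 3-manifolds.

### 6.1. The invariant

Write $\langle\Gamma\rangle\in R$ for the evaluation of a $\mathcal C$-coloured ribbon graph in $S^3$, and let $\omega=\sum_id_iX_i$. We use the following classical facts [RT91; Tur94, §I.2 and §§II.2–3].

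- **(RT1)** The evaluation of ribbon graphs extends to a ribbon functor on graphs in $D^2\times I$, sending a coupon to its label.
- **(RT2)** Suppose that $\mathcal C$ has simple unit. Then $p_+p_-\ne0$; choose a square root $\mathcal D$ of it. Let $N$ be obtained by surgery on a framed link $L$ of signature $\sigma$, put $\chi=|L|+1$, and let $\Gamma\subset N$ be a coloured ribbon graph. Then $\mathcal D^{-\chi}(p_-/\mathcal D)^{\sigma}\langle L^\omega\cup\Gamma\rangle$ depends only on $(N,\Gamma)$.
- **(RT3)** A 0-framed $\omega$-coloured circle around a strand coloured $X$ acts as $p_+p_-\sum_hx_hy_h$. Here $x_h$ and $y_h$ are the inclusions and projections of those summands, in a decomposition of $X$ into simple objects, which are summands of $\mathbb 1$.

For a closed connected $N$ with even weight $n$, in the sense of §2, define
$$\tau(N,\Gamma,n)=\operatorname{tr}_R\Big(p_+^{(n-\sigma-\chi)/2}\;p_-^{(\sigma-n-\chi)/2}\;\langle L^\omega\cup\Gamma\rangle\Big),\tag{6.1}$$
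where $\operatorname{tr}_R$ sums the coordinates. The exponents are integers by (2.1), applied to the 4-ball with 2-handles attached along $L$. Each coordinate is $(p_+/\mathcal D)^n$ times the invariant in (RT2), so $\tau$ is well defined.

Raising $n$ by 2 multiplies $\tau$ by $a$, because all the anomalies equal $a$. Hence $\tau$ extends multiplicatively to all closed 2-morphisms, with $\tau(\emptyset,2)=a$.

### 6.2. The universal construction

Decorate surfaces with $\mathcal C$-coloured framed points, and bordisms with coloured ribbon graphs ending at these points. Weights ignore the decorations. Let $\mathcal K(S)$ be the linearised category of decorated surfaces $\emptyset\to S$ and decorated even bordisms. Gluing and disjoint union make $\mathcal K$ a lax symmetric monoidal functor on $\mathbf B$: it is the linearisation of the functor represented by $\emptyset$ in the decorated bicategory.

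A *closure* of a morphism $f\colon\Sigma\Rightarrow\Sigma'$ of $\mathcal K(S)$ is a composite $y\circ(\Theta\star f)\circ x$, where $\Theta\colon S\to\emptyset$, $x\colon\emptyset\Rightarrow\Theta\Sigma$ and $y\colon\Theta\Sigma'\Rightarrow\emptyset$ are decorated. Call $f$ *negligible* if $\tau$ vanishes on all its closures. Negligibility is preserved by composition, gluing and disjoint union, since the added piece can be absorbed into $\Theta$, $x$ and $y$.

Let $A(S)$ be the Cauchy completion of the quotient of $\mathcal K(S)$ by the negligible morphisms. Then $A\colon\mathbf B\to2\mathbf{Vect}_k$ is a lax symmetric monoidal functor.

**Lemma 6.1.** *The following relations hold in $A(S)$ for a decorated bordism $(M,\Gamma,n)$.*

1. *The part of $\Gamma$ in a ball may be replaced by any linear combination with the same evaluation. A closed component may be replaced by its invariant, and raising $n$ by 2 multiplies by $a$.*
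2. *Let $K\subset M\setminus\Gamma$ be a framed knot. Colouring $K$ by $p_+^{-1}\omega$ gives the same morphism as performing surgery along $K$, with a suitable weight.*
3. *Suppose that a sphere in the interior of $M$ meets $\Gamma$ once, in a strand coloured $X$. Let $M_h$ be obtained by cutting along the sphere, capping with two balls, and ending the loose strands with coupons $x_h$ and $p_+y_h$. Then $(M,\Gamma,n)=\sum_h(M_h,n-1)$.*

*Proof.* Part (1) follows from (RT1) and the multiplicativity of $\tau$.

For (2), choose a 4-manifold for $(M,n)$, attach a 2-handle along $K$, and add a copy of $\overline{\mathbb{CP}^2}$. This raises the Euler characteristic by 4, so it gives an even weight for the surgered bordism. In any closure, surgery replaces a presentation $L$ by $L\cup K$. By Novikov additivity, the 2-handle changes $n$ and $\sigma$ by the same amount. So $n-\sigma$ drops by 1 and $\chi$ rises by 1, which multiplies the prefactor in (6.1) by $p_+^{-1}$.

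For (3), a 4-manifold for $M$ is obtained from one for $M_h$ by attaching a 1-handle. This changes the Euler characteristic by one and never changes the signature. So $(M_h,n-1)$ is even, and the total weight of any closure drops by 1. There are two cases.

If the sphere separates its component of the closure, choose a surgery link split by the sphere. The evaluation is a composite $gf$ with $f\colon\mathbb 1\to X$ and $g\colon X\to\mathbb 1$, and
$$gf=\sum_h(gx_h)(y_hf).$$
The two factors of each term are multiples of the same idempotent $1_j$. Cutting raises the total $\chi$ by 1 and lowers $n$ by 1, so the prefactor is multiplied by $p_+^{-1}$. This cancels the $p_+$ in the coupon.

If the sphere does not separate, a surgery link for the closure is obtained from one for the cut manifold by adding a 0-framed circle around the strand. Cutting lowers both $\chi$ and $n$ by 1, so the prefactor is multiplied by $p_-$. The claim follows from (RT3). ∎

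**Proposition 6.2.** *The functor $A$ is a representation, $a(A)=a$, and $A(S^1)\simeq\mathcal C$ as ribbon categories.*

*Proof.* For $r\ge0$, define $G_r\colon\mathcal C^{\boxtimes r}\to A((S^1)^{\sqcup r})$ as follows. An object $Y_1\boxtimes\dots\boxtimes Y_r$ goes to $r$ discs with one marked point each, coloured by the $Y_i$. Morphisms go to coupons in copies of $D^2\times I$. This is a functor by Lemma 6.1(1). We show that it is an equivalence.

*Fullness.* A bordism between two unions of $r$ discs has $r$ boundary spheres. Take a parallel sphere just inside each, and use (1) to make it meet the graph once. Cut along these spheres using (3). What remains is $r$ copies of $D^2\times I$ and a closed manifold. By (1), this lies in the image of $G_r$.

*Faithfulness.* Close up the $r$ cylinders to $r$ copies of $S^3$, inserting a further coupon in each. By (6.1), the invariant is a nonzero multiple of a product of pairings $(f,g)\mapsto\operatorname{tr}_R(p_+^{-1}\operatorname{Tr}(gf))$. These are non-degenerate because the $d_i$ are nonzero.

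*Essential surjectivity.* Let $\gamma$ be a simple closed curve in a decorated surface $\Sigma$, avoiding the marked points. Let $M\colon\Sigma\Rightarrow\Sigma$ be a 2-handle attachment along $\gamma$ followed by its reverse. The cocore of the 2-handle and its mirror image form a knot $K$, and surgery along $K$, suitably framed, returns $\Sigma\times I$.

Once $K$ is coloured, $M$ factors through the surface obtained by surgery along $\gamma$, with two new marked points. By (2), an automorphism of $\Sigma$ is a linear combination of such morphisms. So $\Sigma$ is a retract of a direct sum of surgered surfaces.

Repeating this reduces us to unions of discs and spheres. By (1), we may fuse the marked points on each component into one. By (3), applied to its identity cylinder, a marked sphere is a retract of a sum of copies of the empty surface. Thus every object is a retract of a sum of objects in the image of $G_r$. Since $\mathcal C^{\boxtimes r}$ is Cauchy-complete and $G_r$ is fully faithful, $G_r$ is an equivalence.

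The $G_r$ are compatible with disjoint union, so the lax monoidal structure maps of $A$, including the unit $G_0$, are equivalences. Hence $A$ is a representation, and $a(A)=a$ by (1).

Finally, gluing two marked discs to the pants gives a disc with two marked points. The identity coupon identifies this with the disc marked by the tensor product. Gluing marked discs to a tangle of §3.3 refills the removed tubes with coloured strands. So the associator, unitors, braiding and twist of $A(S^1)$ are cylinders containing trivial strands, a positive crossing and a positive twist. By (RT1), $G_1$ is a ribbon equivalence. ∎

## 7. Classifying representations

We combine the last three sections.

**Theorem 7.1.** *The assignment $Z\mapsto(Z(S^1),a(Z))$ is a bijection from equivalence classes of representations of $\mathbf{Bord}^{\mathrm{sig}/2}_{1,2,3}$ to equivalence classes of pairs $(\mathcal C,a)$, where $a\in k^\times$ and $\mathcal C$ is a finite direct sum of modular tensor categories of anomaly $a$.*

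*Proof.* The pair has the stated form by Proposition 4.3. An equivalence of representations preserves $a(Z)$ and restricts to a ribbon equivalence on the circle, so the map is well defined. It is injective by Proposition 5.1 and surjective by Proposition 6.2. ∎

In $\mathbf{Bord}^{\mathrm{csig}/2}_{1,2,3}$, each component of a bordism has its own bounding 4-manifold and its own even weight. The empty bordism carries no weight.

**Theorem 7.2.** *The assignment $Z\mapsto Z(S^1)$ is a bijection from equivalence classes of representations of $\mathbf{Bord}^{\mathrm{csig}/2}_{1,2,3}$ to equivalence classes of finite direct sums of modular tensor categories.*

*Proof.* Only the treatment of weights changes. Let $\zeta\colon S^2\Rightarrow S^2$ be the cylinder of weight 2. It commutes with $\mathrm{mult}$, so it acts on $R$ as multiplication by a unit, which takes the place of $a(Z)$. The proof of Proposition 4.3 identifies this unit with $p_+/p_-$.

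In §5, it follows that $\zeta$ is natural. Weights are altered only in Steps 3 and 4, and there they can be altered by inserting powers of $\zeta$ on the sphere.

In §6, define $\tau$ as the product of (6.1) over the components, which needs no condition on the anomalies. In Lemma 6.1(1), raising the weight of a component by 2 now inserts a coupon $p_+/p_-$ in that component. In Lemma 6.1(3), when a component is cut in two, the weight may be shared between the pieces in any even way, since the calculation uses only the total. The remaining arguments apply unchanged. ∎

## References

[BDSV14] B. Bartlett, C. L. Douglas, C. J. Schommer-Pries and J. Vicary, *Extended 3-dimensional bordism as the theory of modular objects*, arXiv:1411.0945.

[BDSV15] B. Bartlett, C. L. Douglas, C. J. Schommer-Pries and J. Vicary, *Modular categories as representations of the 3-dimensional bordism 2-category*, arXiv:1509.06811.

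[BHMV95] C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995), 883–927.

[DeR17] M. De Renzi, *Construction of extended topological quantum field theories*, PhD thesis, Université Sorbonne Paris Cité, 2017.

[DeR21] M. De Renzi, *Extended TQFTs from non-semisimple modular categories*, arXiv:2103.04724.

[Gil04] P. M. Gilmer, *Integrality for TQFTs*, Duke Math. J. 125 (2004), 389–413.

[Hab06] K. Habiro, *Bottom tangles and universal invariants*, Algebr. Geom. Topol. 6 (2006), 1113–1214.

[Haï24] B. Haïoun, *Defining extended TQFTs via handle attachments*, arXiv:2412.14649.

[JS91] A. Joyal and R. Street, *The geometry of tensor calculus, I*, Adv. Math. 88 (1991), 55–112.

[Ker01] T. Kerler, *Towards an algebraic characterization of 3-dimensional cobordisms*, arXiv:math/0106253.

[Lic62] W. B. R. Lickorish, *A representation of orientable combinatorial 3-manifolds*, Ann. of Math. 76 (1962), 531–540.

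[Lim26a] G. Lim, *The half-signature extension of the 3D bordism bicategory and its representations*, arXiv:2608.25680.

[Lim26b] G. Lim, *All once-extended 3D TQFTs are Reshetikhin–Turaev theories*, arXiv:2608.26068.

[RT91] N. Reshetikhin and V. G. Turaev, *Invariants of 3-manifolds via link polynomials and quantum groups*, Invent. Math. 103 (1991), 547–597.

[SP09] C. J. Schommer-Pries, *The classification of two-dimensional extended topological field theories*, PhD thesis, UC Berkeley, 2009; revised version arXiv:1112.1000.

[Til98] U. Tillmann, *S-structures for k-linear categories and the definition of a modular functor*, J. London Math. Soc. 58 (1998), 208–228.

[Tur94] V. G. Turaev, *Quantum invariants of knots and 3-manifolds*, de Gruyter Studies in Mathematics 18, 1994.

[Wal60] A. H. Wallace, *Modifications and cobounding manifolds*, Canad. J. Math. 12 (1960), 503–528.
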